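\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sn}{\Sigma^{(n)}}
\newcommand{\mun}{\mu^{(n)}}
\newcommand{\IV}{\mathcal I_V}
\newcommand{\Fr}{\mathcal F}
\newcommand{\Kr}{\mathcal K}
\newcommand{\Or}{\mathcal O}
\newcommand{\Hr}{\mathcal H}
\newcommand{\Mr}{\mathcal M}
\newcommand{\Br}{\mathcal B}
\newcommand{\Er}{\mathcal E}
\newcommand{\Ur}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\supp}{supp}

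\title{Large deviations for spectral measures\\
at all temperatures and in growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamboa, Nagel and Rouault identified the spectral side of the Killip--Simon sum
rule, and its analogue for a general potential, as the large deviation rate
function of the spectral measure of a $\beta$-ensemble. Their theorem and its
extension to $p\times p$ matrix measures keep $\beta$ and $p$ fixed while the
number $n$ of eigenvalues grows. We let both parameters depend on $n$ and show
that the same functional governs the deviations if and only if
$n\beta/p\to\infty$. The bounds hold in operator norm, uniformly over all events,
with a relative error in the exponent. They therefore cover all speeds from
$n\beta$ to $np\beta$ at once. In particular, the scalar theorem holds whenever
$n\beta\to\infty$, however slowly. The average of a growing, sublinear number of
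spectral measures has a new rate function, the convex envelope of the scalar one.
We also treat still higher temperatures under stronger confinement, extending a
recent theorem of G\"otz and Nagel from the Gaussian to general potentials.
\end{abstract}

\section{Introduction}

\subsection{The Killip--Simon sum rule as a rate function}

Let $\mu$ be a probability measure with compact infinite support in $\R$ and
recursion coefficients $(a_k,b_k)$. Put $G(x)=x-1-\log x$. The sum rule of Killip
and Simon \cite{KS} reads
\[
\sum_{k\ge1}\Big(\tfrac12b_k^2+G(a_k^2)\Big)
=\Kr(\mathrm{SC}\,|\,\mu)
+\sum_{x\in\supp\mu,\ |x|>2}\ \int_2^{|x|}\sqrt{t^2-4}\,dt ,
\]
where SC is the semicircle law and $\Kr$ is the Kullback--Leibler divergence.
Gamboa, Nagel and Rouault \cite{GNR16} proved this identity, and found others, by
showing that both sides are rate functions for the same random measure. Their
main result \cite[Theorem 3.1]{GNR16} is a large deviation principle (LDP) for
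the spectral measure of a log-gas at a fixed inverse temperature $\beta$, with a
one-cut potential satisfying a control condition. They later treated finitely
many cuts \cite{GNR22}. For $\beta=2$ they also treated matrix measures of a
fixed size $p$ \cite{GNR19}, recovering the matrix sum rule of \cite{DKS}.

Less is known when $\beta$ or $p$ varies with the number $n$ of eigenvalues. If
$n\beta$ has a finite positive limit, the spectral measures of the classical
ensembles converge to Dirichlet processes \cite{NTT}. G\"otz and Nagel \cite{GN}
obtained an LDP for a rescaled Gaussian ensemble when $n\beta$ has a finite
limit. Extreme eigenvalues satisfy an LDP when $n\beta\gg\log n$, see
\cite{Pak,WZ}. For growing $p$, the closest work is that of Husson and Ko
\cite{HK}. They computed spherical integrals of rank $p=o(n)$ up to a factor
$e^{o(np)}$, and deduced LDPs for a growing number of extreme eigenvalues.

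\subsection{The results in a few words: outline of the paper}

We find the exact range of $(\beta,p)$ in which the theorem of \cite{GNR16}
survives, namely
\[
n\beta/p\longrightarrow\infty .
\]
For scalar measures this means $n\beta\to\infty$. For real, complex or quaternion
matrices it means $p=o(n)$. Outside this range even the law of large numbers
fails.

The proofs in \cite{GNR16,GNR19} start from an LDP for finitely many extreme
eigenvalues and pass to a projective limit. Two obstacles prevent us from doing
the same.
\begin{enumerate}
\item If $n\beta\to\infty$ more slowly than $\log n$, the expected number of
eigenvalues far from the limiting support diverges. The rate function is
nevertheless unchanged, because almost all of these eigenvalues carry negligible
weight. We use size-biasing to select those that matter.
\item If $p$ grows, many small fluctuations may add up to a large value of the
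rate function. We erase them by a spectral truncation, which is harmless in
operator norm. What remains is a perturbation of some rank $r$. Its cost is of
order $r$, and every error term is a small multiple of $r$.
\end{enumerate}
The argument uses neither the one-cut assumption nor the control condition.

The rest of this section introduces the model. The results are stated in
Section~\ref{s:main} and proved in Section~\ref{s:proofs}. The eigenvalue
estimates and the case of strong confinement are postponed to two appendices.

\subsection{Spectral matrix measures}

Let $\FF$ be $\R$, $\mathbb C$ or $\mathbb H$. We write $\one$ for the identity
matrix, $\|\cdot\|$ for the operator norm and $\tr$ for the real part of the
trace. The determinant of a Hermitian matrix is the product of its eigenvalues.
Let $\Mr_p$ be the set of measures $\Sigma$ on $\R$ with values in the
nonnegative $p\times p$ matrices over $\FF$ and with $\Sigma(\R)=\one$. Thus
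$\Mr_1$ is the set of probability measures. We write $\Sigma(f)=\int f\,d\Sigma$.

If $H$ is an $n\times n$ Hermitian matrix with eigenvalues $\lambda_j$, the upper
left $p\times p$ corner of $f(H)$ equals $\Sn(f)$, where
\begin{equation}\label{spec}
\Sn=\sum_{j=1}^nW_j\,\delta_{\lambda_j}\in\Mr_p .
\end{equation}
Here $W_j=u_ju_j^*$, and $u_j$ consists of the first $p$ coordinates of the
$j$-th eigenvector. For $p=1$ we write $\mun$ instead of $\Sn$.

Distances on $\R$ are measured by $|\arctan x-\arctan y|$, and we set
\[
d(\Sigma,\Sigma')=\sup_f\|\Sigma(f)-\Sigma'(f)\| ,
\]
where $f:\R\to[-1,1]$ runs over the $1$-Lipschitz functions for this distance.
For fixed $p$, the metric $d$ induces the weak topology.

\subsection{Randomization: log-gases and invariant ensembles}

The potential $V$ is as in \cite{GNR16}. It is finite on an interval
$(b^-,b^+)$, continuous with values in $(-\infty,\infty]$ on the closure $D$ of
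this interval in $\R$, and infinite off $D$. Our only assumption is
\begin{itemize}
\item[(A1)] Confinement:
$\displaystyle\quad\liminf_{|x|\to\infty}\frac{V(x)}{2\log|x|}>1$.
\end{itemize}
Let $\beta=\beta_n>0$ and $1\le p=p_n\le n$. Throughout the paper
\[
\beta'=\beta/2,\qquad s=n\beta' .
\]
The eigenvalues have the density
\begin{equation}\label{gas}
\frac1{Z_n}\,e^{-s\sum_jV(\lambda_j)}\prod_{i<j}|\lambda_i-\lambda_j|^\beta .
\end{equation}
We suppose $Z_n<\infty$, which is automatic for large $s$. The empirical measure
of the eigenvalues is denoted by $L_n$. The weights in \eqref{spec} are
independent of the eigenvalues, and for each $n$ we are in one of two cases.
\begin{itemize}
\item \emph{Scalar case:} $p=1$, $\beta$ is arbitrary, and $(W_j)$ has the
symmetric Dirichlet law with parameter $\beta'$.
\item \emph{Matrix case:} $p\ge2$, $\beta=\dim_\R\FF\in\{1,2,4\}$, and the
eigenvector matrix is Haar distributed. Equivalently, $H$ has density
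proportional to $e^{-s\tr V(H)}$.
\end{itemize}

The equilibrium measure $\mu_V$ is the unique minimizer on $\Mr_1$ of
\[
\Er(\mu)=\iint\Big(\tfrac12V(x)+\tfrac12V(y)-\log|x-y|\Big)\,d\mu(x)\,d\mu(y).
\]
It has compact support and no atoms. Put
\[
\mathcal J(x)=V(x)-2\int\log|x-y|\,d\mu_V(y),\qquad
\ell=\inf\mathcal J,\qquad \Fr=\mathcal J-\ell .
\]
The function $\Fr$ vanishes on $\supp\mu_V$, is continuous on $D$, is finite
exactly where $V$ is, and tends to infinity at infinity (see
Section~\ref{s:pot}).

\subsection{Large deviations}

For a nonnegative function $\mathcal I$ on a metric space and a set $\Br$, we
write $\mathcal I(\Br)=\inf_\Br\mathcal I$. The open $\eps$-neighbourhood of
$\Br$ is $\Br^\eps$. Random elements $X_n$ satisfy the LDP with speed $v_n$ and
good rate function $\mathcal I$ if the level sets of $\mathcal I$ are compact and
\begin{equation}\label{ldp}
\limsup_n\frac{\log\PP(X_n\in\mathcal C)}{v_n}\le-\mathcal I(\mathcal C),\qquad
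\liminf_n\frac{\log\PP(X_n\in\mathcal G)}{v_n}\ge-\mathcal I(\mathcal G)
\end{equation}
for all closed $\mathcal C$ and open $\mathcal G$. We will use that
\begin{equation}\label{blow}
\lim_{\eps\to0}\mathcal I(\mathcal C^\eps)=\mathcal I(\mathcal C)
\end{equation}
if $\mathcal I$ is good and $\mathcal C$ is closed \cite[Lemma 4.1.6]{DZ}.

\section{Large deviations main theorem}\label{s:main}

\subsection{The main result}

For $\Sigma\in\Mr_p$ with Lebesgue decomposition
$d\Sigma=h\,d\mu_V+d\Sigma_{\rm sing}$, let
\[
\Kr(\Sigma)=-\int\log\det h\,d\mu_V,\qquad
\Or(\Sigma)=\sum_{x\text{ atom of }\Sigma}\rk\Sigma(\{x\})\,\Fr(x).
\]
We set $\Or(\Sigma)=\infty$ unless $\Sigma$ is purely atomic on $\{\Fr>0\}$. Both
terms lie in $[0,\infty]$, and
\[
\IV(\Sigma)=\Kr(\Sigma)+\Or(\Sigma)
\]
is the functional of \cite{GNR16,GNR19,GNR22}, with outliers counted according
to multiplicity. It is not divided by $p$.

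\begin{thm}\label{MAIN}
Assume (A1). The following statements are equivalent.
\begin{itemize}
\item[(i)] $n\beta_n/p_n\to\infty$.
\item[(ii)] $d(\Sn,\mu_V\one)\to0$ in probability.
\item[(iii)] For every $\eps\in(0,1)$ there is $n_0$ such that, for all
$n\ge n_0$ and all Borel sets $\Br\subset\Mr_{p_n}$,
\begin{align}
\PP(\Sn\in\Br)&\le\exp\big\{-(1-\eps)\,n\beta'\,\IV(\Br^\eps)\big\},\label{UB}\\
\PP(\Sn\in\Br^\eps)&\ge(1-\eps)\exp\big\{-(1+\eps)\,n\beta'\,\IV(\Br)\big\}.
\label{LB}
\end{align}
\end{itemize}
\end{thm}

Since $n_0$ does not depend on $\Br$, the bounds apply equally to events of rate
of order $1$, of order $p$, or of any order in between. We give no estimate of
$n_0$, and we do not describe the deviations when $p$ is proportional to $n$.

\subsection{Scalar case revisited}

\begin{cor}\label{scalar}
Assume (A1), $p=1$ and $n\beta_n\to\infty$. Then $\mun$ satisfies the LDP in the
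weak topology with speed $n\beta'_n$ and good rate function
\[
\IV(\mu)=\Kr(\mu_V\,|\,\mu)+\sum_{x\in\supp\mu}\Fr(x).
\]
\end{cor}

For constant $\beta$ this contains \cite[Theorem 3.1]{GNR16} and its multi-cut
version in \cite{GNR22}. There is no upper restriction on $\beta_n$. For the
Gaussian potential one could also reach the corollary through the independent
entries of the tridiagonal model, as in \cite{GR}. This independence is not
available for general $V$.

\subsection{A new rate function: averages over many vectors}

Let $\overline{\mathcal I}_V$ be the largest convex lower semicontinuous minorant
of $\IV$ on $\Mr_1$:
\[
\overline{\mathcal I}_V(\mu)=\sup_{f\in C_b(\R)}\big[\mu(f)-\Lambda(f)\big],
\qquad \Lambda(f)=\sup_{\nu\in\Mr_1}\big[\nu(f)-\IV(\nu)\big].
\]
For a subspace $E\subset\FF^p$ with orthonormal basis $e_1,\dots,e_k$, put
$\Sigma_E=\frac1k\sum_je_j^*\Sigma e_j\in\Mr_1$. This measure does not depend on
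the basis.

\begin{cor}\label{convex}
Assume (A1), fix $\beta\in\{1,2,4\}$ and let $k_n\le p_n=o(n)$. The probabilities
\[
\PP\big(\Sn_E\in\,\cdot\ \text{ for some $E$ of dimension }k_n\big)
\]
satisfy the two bounds \eqref{ldp} with speed $\beta'nk_n$. The rate function is
$\IV$ if $k_n=1$, and $\overline{\mathcal I}_V$ if $k_n\to\infty$. In particular,
if $p_n\to\infty$, then $p_n^{-1}\tr\Sn$ satisfies the LDP with speed
$\beta'np_n$ and good rate function $\overline{\mathcal I}_V$.
\end{cor}

The two rate functions differ as soon as $0<\Fr(x)<\infty$ for some $x$. Indeed,
at $(1-w)\mu_V+w\delta_x$ the first equals $\Fr(x)-\log(1-w)$, while the second
is $O(w)$ as $w\to0$, by convexity.

\subsection{Below the threshold}

If $n\beta$ is bounded, $\mun$ does not concentrate at $\mu_V$. As in \cite{GN},
an LDP can be restored by making the confinement stronger.

\begin{thm}\label{strong}
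Assume (A1), $\min V=0$ and $p=1$. In \eqref{gas}, replace $s\sum_jV(\lambda_j)$
by $t\sum_jV(\lambda_j)$, where
\[
t=t_n\to\infty,\qquad s/t\to0,\qquad t^{-1}\log(1+1/s)\to\xi\in[0,\infty].
\]
Then $\mun$ satisfies the LDP with speed $t_n$ and good rate function
\[
\mathcal I_{V,\xi}(\mu)=\sum_{x\in\supp\mu}V(x)+\xi\,(|\supp\mu|-1),
\]
with the convention $0\cdot\infty=0$.
\end{thm}

The case $V(x)=x^2/2$, $t_n=n$, with $s$ converging to a finite limit, is
\cite[Theorem 1]{GN}. The penalty $\xi$ for each additional support point was
discovered there.

\section{Proofs}\label{s:proofs}

In Sections \ref{s:weights}--\ref{s:lower} we assume (i) and prove (iii). Since
$\beta\ge1$ whenever $p\ge2$, condition (i) is equivalent to
\begin{equation}\label{regime}
s\to\infty\quad\text{and}\quad p/n\to0 .
\end{equation}
We write $(n)_k=n(n-1)\cdots(n-k+1)$.

\subsection{Estimates for a growing collection of eigenvalues}

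The eigenvalues are not ordered, so their law is exchangeable. The following
proposition is proved in Appendix 1.

\begin{prop}\label{eig}
Suppose $s\to\infty$ and $k_n=o(n)$. Fix $\tau,\gamma>0$ and a finite family of
intervals. There is $c>0$ such that the following holds for all large $n$, all
$0\le k\le k_n$, and all $A,B_1,\dots,B_k$ in the family:
\begin{align}
\PP\big(|L_n(A)-\mu_V(A)|>\gamma\big)&\le e^{-csn},\label{e:conc}\\
\PP(\lambda_j\in B_j,\ j\le k)&\le
\exp\Big\{-s\sum_{j\le k}\big(\inf_{B_j}\Fr-\tau\big)\Big\}+e^{-csn}.\label{e:up}
\end{align}
If the $B_j$ are compact nondegenerate subintervals of $(b^-,b^+)$, then also
\begin{equation}\label{e:low}
\PP(\lambda_j\in B_j,\ j\le k)\ge
\exp\Big\{-s\sum_{j\le k}\big(\sup_{B_j}\Fr+\tau\big)\Big\}.
\end{equation}
\end{prop}

\subsection{Decoupling the weights}\label{s:weights}

We use the classical representation by independent weights, as in
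\cite{GNR16,GNR19}. Let $\Gamma_1,\dots,\Gamma_n$ be i.i.d.\ and independent of
the eigenvalues. In the scalar case, $\Gamma_j$ is gamma distributed with shape
$\beta'$ and scale $1/s$. In the matrix case, $\Gamma_j=z_jz_j^*$, where
$z_j\in\FF^p$ has density proportional to $e^{-s|z|^2}$. With
$S=\sum_j\Gamma_j$ we may take
\[
W_j=S^{-1/2}\Gamma_jS^{-1/2},
\]
and then $S$ is independent of $\Sn$. This follows from the beta--gamma relation
in the scalar case, and from the polar decomposition of the Gaussian matrix
$(z_1,\dots,z_n)$ in the matrix case.

Let $T=\Gamma_1+\dots+\Gamma_N$ with $0\le N\le n$. For Hermitian $X<\one$, for
$C>0$ and for measurable $\varphi\ge0$, a linear change of variables gives
\begin{align}
\E\,e^{s\tr XT}&=\det(\one-X)^{-sN/n},\label{laplace}\\
\E\,\varphi(T)&=(\det C)^{sN/n}\,
\E\big[\varphi(C^{1/2}TC^{1/2})\,e^{-s\tr(C-\one)T}\big].\label{tilt}
\end{align}
Moreover, for fixed $\gamma\in(0,1)$,
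\begin{equation}\label{lln}
\PP\big(\|T-\tfrac Nn\one\|>\gamma\big)\le2\cdot9^{4p}e^{-s\gamma^2/16}
\longrightarrow0 .
\end{equation}
Indeed, for a unit vector $e$ and $|x|\le\frac12$, \eqref{laplace} gives
$\E\exp\{sx(e^*Te-N/n)\}\le e^{sx^2}$. Apply Markov's inequality with
$x=\pm\gamma/4$, and take a union bound over a $\frac14$-net of the unit sphere
with at most $9^{4p}$ points. The norm of a Hermitian matrix is at most twice the
largest absolute value of its quadratic form on such a net.

\subsection{Reduction to perturbations of controlled rank}\label{s:red}

\paragraph{Cells.}
Fix $\eps\in(0,1)$. Partition $\R$ into intervals $A_1,\dots,A_m$ of diameter at
most $\eps$ for the arctan distance. Put
\[
q_a=\mu_V(A_a),\qquad F_a=\inf_{A_a}\Fr .
\]
Cells with $F_a=\infty$ almost surely contain no eigenvalue, and they carry no
mass of a measure with finite rate. We discard them. A remaining cell is
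\emph{inner} if $q_a>0$ and \emph{outer} if $q_a=0$. Sums over these two classes
are written $\sum_\inn$ and $\sum_\out$. Let $q$ be the smallest positive $q_a$.

Suppose that $\Sigma=\sum_a\Sigma_a$ and $\Sigma'=\sum_a\Sigma'_a$ belong to
$\Mr_p$, where $\Sigma_a,\Sigma'_a$ are nonnegative and carried by the
$\eps$-neighbourhood of $A_a$. Then
\begin{equation}\label{dist}
d(\Sigma,\Sigma')\le4\eps+\sum_a\|\Sigma_a(\R)-\Sigma'_a(\R)\| .
\end{equation}
To see this, choose $y_a\in A_a$. For every test function $f$, the matrix
$\Sigma(f)-\sum_af(y_a)\Sigma_a(\R)$ lies between $-2\eps\one$ and $2\eps\one$,
and likewise for $\Sigma'$.

For a family $T=(T_a)$ of nonnegative matrices with invertible sum, let
\[
T_a^\circ=\Big(\sum_bT_b\Big)^{-1/2}T_a\Big(\sum_bT_b\Big)^{-1/2}.
\]
Call $T$ \emph{balanced} if $\|\sum_aT_a-\one\|\le\delta$. We fix
$\delta\le1/(12m)$ so small that, for balanced $T$ and nonnegative $T'$,
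\begin{equation}\label{stable}
\max_a\|T'_a-T_a\|\le5\delta\quad\Longrightarrow\quad
\sum_a\|(T')^\circ_a-T^\circ_a\|\le\eps .
\end{equation}
The choice is independent of $p$, because
$\|C^{-1/2}-\one\|\le\|C-\one\|$ for Hermitian $C$ with $\|C-\one\|\le\frac12$.

\paragraph{Truncation.}
For $x\ge0$ define
\[
\psi(x)=\begin{cases}\delta&\text{if }x<\delta,\\
1&\text{if }|x-1|\le\delta,\\ x&\text{otherwise,}\end{cases}
\qquad
\chi(x)=\begin{cases}0&\text{if }x\le\delta,\\ x&\text{otherwise.}\end{cases}
\]
Given a nonnegative family $T$, set by functional calculus
\begin{align*}
C_a&=\psi(T_a/q_a),&\widetilde T_a&=q_aC_a,&r_a&=\rk(C_a-\one)
&&\text{for inner cells},\\
&&\widetilde T_a&=\chi(T_a),&r_a&=\rk\widetilde T_a&&\text{for outer cells}.
\end{align*}
Then $\|\widetilde T_a-T_a\|\le\delta$. Put $\mathbf r(T)=(r_a)$ and
$r=\sum_ar_a\le mp$, and define the cost
\[
\Hr(T)=\sum_\inn q_a\tr G(C_a)+\sum_\out\big(\tr\widetilde T_a+r_aF_a\big).
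\]
If $T$ is balanced, every eigenvalue of $C_a$ other than $1$ lies in
$[\delta,2/q]$, at distance at least $\delta$ from $1$. In an outer cell, every
nonzero eigenvalue of $\widetilde T_a$ lies in $[\delta,2]$. Hence
\begin{equation}\label{rank}
c_0\,r\le\Hr(T)\le c_1\,r ,
\end{equation}
with positive constants depending only on $V$, the partition and $\delta$.

\begin{lem}\label{reduce}
\begin{itemize}
\item[(a)] If $\IV(\Sigma)<\infty$ and $T_a=\Sigma(A_a)$, then
$\Hr(T)\le\IV(\Sigma)$.
\item[(b)] If $T$ is balanced and $\Sigma\in\Mr_p$ satisfies
$\Sigma(A_a)=T_a^\circ$ for all $a$, there is $\widehat\Sigma\in\Mr_p$ with
$d(\Sigma,\widehat\Sigma)\le5\eps$ and $\IV(\widehat\Sigma)\le\Hr(T)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The function $\log\det$ is concave and increasing. Jensen's inequality on
each inner cell and the identity $\sum_aT_a=\one$ give
\[
\Kr(\Sigma)\ge-\sum_\inn q_a\log\det(T_a/q_a)
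=\sum_\inn q_a\tr G(T_a/q_a)+\sum_\out\tr T_a .
\]
We have $G\circ\psi\le G$ and $\chi(x)\le x$. If $F_a>0$, then $\Sigma$ is purely
atomic on $A_a$, so $r_a\le\sum_{x\in A_a}\rk\Sigma(\{x\})$. Therefore
$\sum_\out r_aF_a\le\Or(\Sigma)$.

(b) For an inner cell, let $\nu_a$ be $\mu_V$ conditioned on $A_a$. For an outer
cell, let $\nu_a$ be the Dirac mass at a minimizer of $\Fr$ on the closure of
$A_a$. Take $\widehat\Sigma=\sum_a\widetilde T_a^\circ\,\nu_a$. The distance
bound follows from \eqref{dist} and \eqref{stable}. Clearly
$\Or(\widehat\Sigma)\le\sum_\out r_aF_a$. Finally, with
$\widetilde S=\sum_a\widetilde T_a$, the inequality
$\log\det\widetilde S\le\tr(\widetilde S-\one)$ gives
\[
\Kr(\widehat\Sigma)=-\sum_\inn q_a\log\det C_a+\log\det\widetilde S
\le\sum_\inn q_a\tr G(C_a)+\sum_\out\tr\widetilde T_a .\qedhere
\]
\end{proof}

We now fix
\[
\tau=\min\{q/2,\ \delta,\ \eps c_0/24\},\qquad\gamma=\tau^2/3 .
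\]
For balanced $T$ we then have $\tau\one\le C_a\le\tau^{-1}\one$.
Proposition~\ref{eig} will be used with $k_n=mp$. Below, ``$n$ large'' and
$o(1)$ depend only on $V$, on these constants and on the sequence
$(\beta_n,p_n)$. We prove \eqref{UB} and \eqref{LB} with $\Br^{6\eps}$ in place
of $\Br^\eps$, which suffices since $\eps$ is arbitrary.

\subsection{Upper bound}

Let $n_a=nL_n(A_a)$ and $T_a=\sum_{j:\lambda_j\in A_a}\Gamma_j$, so that
$\Sn(A_a)=T_a^\circ$. Consider the events
\[
\Omega=\{\|S-\one\|\le\delta\},\qquad
\Omega'=\{|n_a/n-q_a|\le\gamma\text{ for all }a\}.
\]

\begin{lem}\label{moment}
For $n$ large and every nonzero $\mathbf r=(r_a)$ with $0\le r_a\le p$ and sum
$r$,
\[
\E\big[e^{s\Hr(T)};\ \Omega\cap\Omega',\ \mathbf r(T)=\mathbf r\big]
\le e^{12\tau sr}.
\]
\end{lem}

\begin{proof}
\textbf{Linearization.}
Let $\mathcal X_j$ be the set of Hermitian matrices $X$ of rank at most $j$ with
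$\tau\one\le\one-X\le\tau^{-1}\one$. For $X=(X_a)\in\prod_a\mathcal X_{r_a}$ put
\[
Y(X)=\sum_a\big(\tr X_aT_a+q_a\log\det(\one-X_a)\big).
\]
On $\Omega\cap\{\mathbf r(T)=\mathbf r\}$, choose $X_a=\one-C_a^{-1}$ for inner
cells. For outer cells, let $X_a$ be $1-\tau$ times the orthogonal projection
onto the range of $\widetilde T_a$. If $y=\psi(x)$, then
$(1-1/y)x-\log y\ge G(y)$. Since also $\|T_a\|\le2$, this choice yields
\begin{equation}\label{lin}
\Hr(T)\le Y(X)+\sum_\out r_aF_a+2\tau r .
\end{equation}

\textbf{Discretization.}
An element of $\mathcal X_j$ is the product of a $p\times j$ and a $j\times p$
matrix, both of norm at most $1/\tau$. A ball of radius $R$ in a real normed
space of dimension $N$ has a $\rho$-net with at most $(1+2R/\rho)^N$ points.
Hence $\mathcal X_j$ contains a $\tau^2$-net $\mathcal N_j$ for the operator
norm, with $|\mathcal N_j|\le e^{c_2jp}$ and $c_2=c_2(\tau)$.

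Replace each $X_a$ by a nearest point of $\mathcal N_{r_a}$. The difference has
rank at most $2r_a$, hence trace norm at most $2r_a\tau^2$. So $\tr X_aT_a$
changes by at most $4r_a\tau^2$, and $\log\det(\one-X_a)$ by at most $2r_a\tau$.
With $\mathcal N=\prod_a\mathcal N_{r_a}$, inequality \eqref{lin} gives
\begin{equation}\label{net}
e^{s\Hr(T)}\le\exp\Big\{s\sum_\out r_aF_a+8\tau sr\Big\}
\sum_{X\in\mathcal N}e^{sY(X)} .
\end{equation}
Since $p/s\to0$, we have $|\mathcal N|\le\frac12e^{\tau sr}$ for $n$ large.

\textbf{Integration over the weights.}
Fix $X\in\mathcal N$. On $\Omega'$, formula \eqref{laplace} gives
\begin{equation}\label{cond1}
\E\big[e^{sY(X)}\,\big|\,\lambda\big]
=\prod_a\det(\one-X_a)^{s(q_a-n_a/n)}\le e^{\tau sr}.
\end{equation}
We claim that on $\Omega'$, for $n$ large,
\begin{equation}\label{cond2}
\E\big[e^{sY(X)};\ \mathbf r(T)=\mathbf r\,\big|\,\lambda\big]
\le e^{2\tau sr}\prod_\out\frac{(n_a)_{r_a}}{n^{r_a}} .
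\end{equation}
In the matrix case the left side vanishes unless $n_a\ge r_a$ for all outer
cells. If these inequalities hold, the product is at least
$n^{-r}\ge e^{-\tau sr}$, because $s\ge n/2$. So \eqref{cond1} suffices.

In the scalar case $r_a\in\{0,1\}$. For an outer cell with $r_a=1$, bound the
indicator of $\{T_a>\delta\}$ by $T_a/\delta$. The $T_a$ are conditionally
independent, and
\[
\E\big[T_ae^{sX_aT_a}\,\big|\,\lambda\big]
=\frac{n_a}{n(1-X_a)}\,\E\big[e^{sX_aT_a}\,\big|\,\lambda\big].
\]
Each such cell therefore multiplies \eqref{cond1} by at most
$n_a/(n\delta\tau)\le e^{\tau s}n_a/n$. This proves \eqref{cond2}.

\textbf{Integration over the eigenvalues.}
Let $k=\sum_\out r_a$, and let $a(1),\dots,a(k)$ list each outer cell $r_a$
times. By exchangeability and \eqref{e:up},
\[
\E\prod_\out\frac{(n_a)_{r_a}}{n^{r_a}}
=\frac{(n)_k}{n^k}\,\PP(\lambda_j\in A_{a(j)},\ j\le k)
\le2\exp\Big\{-s\sum_\out r_aF_a+\tau sr\Big\}.
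\]
The term $e^{-csn}$ was absorbed using $\sum_\out r_aF_a=O(p)=o(n)$. Combining
this with \eqref{net} and \eqref{cond2} proves the lemma.
\end{proof}

Now let $\theta=\IV(\Br^{6\eps})$. We may assume $\theta>0$. The event $\Omega$
is independent of $\Sn$, and has probability at least $\frac12$ by \eqref{lln}.
Lemma~\ref{reduce}(b) thus gives
\[
\PP(\Sn\in\Br)\le2\,\PP\big(\Omega,\ \Hr(T)\ge\theta\big).
\]
By \eqref{rank}, the right side vanishes if $\theta>c_1mp$. Otherwise
$\theta=o(n)$, and \eqref{e:conc} shows that the complement of $\Omega'$ has
probability $o(1)e^{-s\theta}$. Finally, Markov's inequality, \eqref{rank} and
Lemma~\ref{moment} give
\[
\PP\big(\Omega\cap\Omega',\ \Hr(T)\ge\theta\big)
\le e^{-(1-\eps)s\theta}\sum_{\mathbf r\ne0}e^{-(\eps c_0-12\tau)sr}.
\]
The sum is at most $(1-e^{-\eps c_0s/2})^{-m}-1=o(1)$. This proves \eqref{UB}.

\subsection{Lower bound}\label{s:lower}

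For each outer cell, fix a compact nondegenerate interval
$B_a\subset(b^-,b^+)$ in the $\eps$-neighbourhood of $A_a$, with
$\sup_{B_a}\Fr\le F_a+\tau$. This is possible because $\Fr$ is continuous on $D$.

Let $\IV(\Sigma)<\infty$, and apply the truncation to the family
$M_a=\Sigma(A_a)$. The resulting $C_a$, $\widetilde M_a$, $r_a$ and $r$ are now
deterministic. Again let $k=\sum_\out r_a$, and let $a(1),\dots,a(k)$ list each
outer cell $r_a$ times. The first $k$ eigenvalues will serve as outliers. Put
\[
n'_a=\#\{j>k:\lambda_j\in A_a\},\qquad
T_a=\sum_{j>k,\ \lambda_j\in A_a}\Gamma_j,\qquad
R_a=\sum_{j\le k,\ a(j)=a}\Gamma_j .
\]
Given the eigenvalues, all the $T_a$ and $R_a$ are independent. Let
$\Omega_\Sigma$ be the event that the following conditions hold:
\begin{itemize}
\item[(1)] $\lambda_j\in B_{a(j)}$ for $j\le k$, and $|n'_a/n-q_a|\le\gamma$ for
all $a$;
\item[(2)] $\|T_a-\widetilde M_a\|\le\delta$ for inner cells, and
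$\|T_a\|\le\delta$ for outer cells;
\item[(3)] $\|R_a-\widetilde M_a\|\le3\delta$ for outer cells with $r_a\ge1$.
\end{itemize}
On $\Omega_\Sigma$ we have $\|T_a+R_a-M_a\|\le5\delta$ for all $a$. Hence
$d(\Sn,\Sigma)\le5\eps$, by \eqref{dist} and \eqref{stable}.

\paragraph{Condition (1).}
Use \eqref{e:low}, and \eqref{e:conc} with $\gamma/2$. Since $k=o(n)$, this
condition has probability at least
\[
(1-o(1))\exp\Big\{-s\sum_\out r_aF_a-2\tau sk\Big\}.
\]

\paragraph{Condition (2).}
Condition on eigenvalues satisfying (1). By \eqref{lln}, the event
$\|T_a-q_a\one\|\le2\gamma$ has probability $1-o(1)$. This settles the outer
cells. For an inner cell, the same event implies
$\|C_a^{1/2}T_aC_a^{1/2}-\widetilde M_a\|\le2\gamma/\tau\le\delta$ and
\[
\frac{n'_a}n\log\det C_a-\tr(C_a-\one)T_a\ge-q_a\tr G(C_a)-\tau r_a .
\]
For the last inequality, note that only $r_a$ eigenvalues $y$ of $C_a$ differ
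from $1$, and each contributes an error of at most
$\gamma|\log y|+2\gamma|y-1|\le\tau$. By \eqref{tilt}, condition (2) has
conditional probability at least
\[
(1-o(1))\exp\Big\{-s\sum_\inn\big(q_a\tr G(C_a)+\tau r_a\big)\Big\}.
\]

\paragraph{Condition (3), matrix case.}
Write $R_a=\mathbf z\mathbf z^*$ and $\widetilde M_a=\mathbf y\mathbf y^*$ with
$p\times r_a$ matrices, where $\mathbf z$ is Gaussian and $\|\mathbf y\|\le1$.
It suffices that $\|\mathbf z-\mathbf y\|\le\delta$. Shifting the Gaussian
density and using the symmetry of the ball, we get
\[
\PP(\|\mathbf z-\mathbf y\|\le\delta)
\ge e^{-s\tr\widetilde M_a}\,\PP(\|\mathbf z\|\le\delta)
=(1-o(1))\,e^{-s\tr\widetilde M_a}.
\]
The last step is \eqref{lln} with $N=r_a=o(n)$.

\paragraph{Condition (3), scalar case.}
A prescribed weight is too unlikely to be large when $\beta$ is small, so we let
any $k$ eigenvalues act as the outliers. The sum of $W_{j_1}\cdots W_{j_k}$ over
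distinct indices is at most $1$. Exchangeability of the pairs $(\lambda_j,W_j)$
therefore gives
\begin{equation}\label{bias}
\PP\big(d(\Sn,\Sigma)\le5\eps\big)
\ge(n)_k\,\E\big[W_1\cdots W_k;\ d(\Sn,\Sigma)\le5\eps\big].
\end{equation}
Since $S\le2$ on $\Omega_\Sigma$ and $(n)_k\ge(n/2)^k$, the right side is at
least
\[
4^{-k}\,\E\Big[\prod_{j\le k}(n\Gamma_j);\ \Omega_\Sigma\Big],
\qquad\text{and }4^{-k}\ge e^{-\tau sk}\text{ for $n$ large.}
\]
The law of $\Gamma_j$ weighted by $n\Gamma_j$ is the gamma law of shape
$\beta'+1$ and scale $1/s$. This is the law of $\Gamma_j+\zeta/s$, where $\zeta$
is an independent standard exponential variable. Thus, for $w=\widetilde M_a$,
\[
\E\big[n\Gamma_j;\ |\Gamma_j-w|\le3\delta\big]
\ge\PP(\Gamma_j\le\delta)\,\PP(w\le\zeta/s\le w+\delta)=(1-o(1))\,e^{-sw}.
\]

\paragraph{Conclusion.}
In both cases, multiplying the estimates gives
\[
\PP\big(d(\Sn,\Sigma)\le5\eps\big)\ge(1-o(1))\,e^{-s(\Hr(M)+3\tau r)},
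\]
uniformly in $\Sigma$. By \eqref{rank} and Lemma~\ref{reduce}(a),
$\Hr(M)+3\tau r\le(1+\eps)\IV(\Sigma)$. Taking the supremum over $\Sigma\in\Br$
proves \eqref{LB}.

\subsection{Sharpness of the range}

Statement (iii) implies (ii), by \eqref{LB} with $\Br=\{\mu_V\one\}$. Assume now
(ii). The $(1,1)$ entry $\mun$ of $\Sn$ has Dirichlet weights with parameter
$\beta'$. So, for bounded continuous $f$,
\[
\E[\mun(f)\,|\,\lambda]=L_n(f),\qquad
\operatorname{Var}(\mun(f)\,|\,\lambda)=\frac{L_n(f^2)-L_n(f)^2}{s+1}.
\]
By (ii), $\mun(f)\to\mu_V(f)$ in $L^2$. The first identity shows that
$L_n\to\mu_V$ in probability. The second, with $f=\arctan$, then forces
$s\to\infty$.

Given $\alpha>0$, choose a closed interval $A$ with $\mu_V(A)<\alpha$ and a test
function $f\ge0$ supported in $A$ with $\mu_V(f)>0$. By (ii), the matrix $\Sn(f)$
is invertible with probability tending to one. As each weight has rank one,
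invertibility requires $p\le nL_n(A)$. Hence $\limsup p/n\le\alpha$. This gives
\eqref{regime} and completes the proof of Theorem~\ref{MAIN}.\qed

\subsection{Proofs of the corollaries}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{scalar}]
The function $\Fr$ is lower semicontinuous on $\R$. If either $\Or(\mu)$ or
$\sum_{x\in\supp\mu}\Fr(x)$ is finite, then $\mu$ reduces to finitely many atoms
on each open set $\{\Fr>c\}$ with $c>0$. So the two quantities agree.

If $\mu_j\to\mu$ weakly, every point of $\supp\mu$ is a limit of points of
$\supp\mu_j$. Hence $\Or$ is lower semicontinuous, as is the Kullback--Leibler
divergence. The inequality $\IV(\mu)\ge\mu(\Fr)$ shows that the level sets of
$\IV$ are tight, so $\IV$ is good. The upper bound follows from \eqref{UB} and
\eqref{blow}. The lower bound follows from \eqref{LB} applied to singletons.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
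The map $\mu\mapsto\mu(\Fr)$ is an affine lower semicontinuous minorant of $\IV$.
It is therefore a minorant of $\overline{\mathcal I}_V$, which is thus good. We
claim that, for $\dim E=k$,
\begin{equation}\label{compress}
\IV(\Sigma)\ge k\,\overline{\mathcal I}_V(\Sigma_E),\qquad\text{and}\qquad
\IV(\Sigma)\ge\IV(\Sigma_E)\ \text{ if }k=1 .
\end{equation}
Take an orthonormal basis $(e_j)$ of $E$ and put $\mu_j=e_j^*\Sigma e_j$.
Complete it to a basis of $\FF^p$. Hadamard's inequality and the nonnegativity of
$\Kr$ give
\begin{equation}\label{had}
\sum_{j\le k}\Kr(\mu_j)\le\Kr(\Sigma).
\end{equation}
Since $\Or(\mu_1)\le\Or(\Sigma)$, the second claim follows.

For the first claim, assume $\IV(\Sigma)<\infty$. Write the restriction of
$\Sigma$ to $\{\Fr>0\}$ as $\sum_{i\ge1}v_iv_i^*\delta_{x_i}$, with
$\sum_i\Fr(x_i)=\Or(\Sigma)$. We make the list infinite by adding terms with
$v_i=0$ and $x_i\in\supp\mu_V$. Given $f\in C_b(\R)$ and $\eps>0$, relabel so
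that $f(x_i)\le f(x_j)+\eps$ whenever $j\le k$ and $i\ge j$. Choose the basis of
$E$ in the order $e_k,\dots,e_1$, with $e_j$ orthogonal to $v_1,\dots,v_{j-1}$.

Let $\nu_j$ be obtained from $\mu_j$ by moving all its mass in $\{\Fr>0\}$ to
$x_j$. This mass sits at points $x_i$ with $i\ge j$. Hence
\[
\mu_j(f)-\eps\le\nu_j(f)\le\Lambda(f)+\IV(\nu_j)
\le\Lambda(f)+\Kr(\mu_j)+\Fr(x_j).
\]
Sum over $j$, use \eqref{had}, let $\eps\to0$ and optimize over $f$. This proves
\eqref{compress}.

The map $\Sigma\mapsto\Sigma_E$ does not increase $d$. So the upper bounds follow
from \eqref{UB}, \eqref{compress} and \eqref{blow}.

For the lower bounds, let $\mu$ belong to an open set $\mathcal G$. If $k_n=1$,
apply \eqref{LB} at $\operatorname{diag}(\mu,\mu_V,\dots,\mu_V)$. Suppose
$k_n\to\infty$. By the Fenchel--Moreau theorem, the epigraph of
$\overline{\mathcal I}_V$ is the closed convex hull of that of $\IV$. So there is
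a finite convex combination $\sum_iw_i\nu_i\in\mathcal G$ with
$\sum_iw_i\IV(\nu_i)\le\overline{\mathcal I}_V(\mu)+\eps$. Let $\Sigma$ be
diagonal, with $\lfloor k_nw_i\rfloor$ entries equal to $\nu_i$ for each $i$,
followed by entries equal to $\mu_V$. Then
$\IV(\Sigma)\le k_n(\overline{\mathcal I}_V(\mu)+\eps)$, and the average of the
first $k_n$ entries tends to $\sum_iw_i\nu_i$. Apply \eqref{LB} at $\Sigma$.
\end{proof}

\section{Appendix 1: Proof of Proposition \ref{eig}}

We condition on all but $k$ particles, as in \cite{BDG,BoG,GNR16}, and keep the
error proportional to $sk$. The behaviour at infinity is handled by the
compactification used in \cite{Har}.

\subsection{The equilibrium measure}\label{s:pot}

By \cite[Theorem I.1.3]{ST}, the minimizer $\mu_V$ exists, is unique, and has
compact support and finite logarithmic energy. Moreover, there is a constant
$\ell_0$ with $\mathcal J\le\ell_0$ on $\supp\mu_V$ and $\mathcal J\ge\ell_0$
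quasi-everywhere, hence almost everywhere, on $D$.

The last inequality holds everywhere. Indeed, let $\mathcal J(x)<\infty$, and
average $\mathcal J$ over an interval in $D$ with endpoint $x$. The average of
$\log|\cdot-y|$ is at least $\log|x-y|-\log(4e)$, and it tends to $\log|x-y|$ as
the interval shrinks. Fatou's lemma gives $\mathcal J(x)\ge\ell_0$.

Hence $\ell_0=\ell$, and $\Fr=0$ on $\supp\mu_V$. The logarithmic potential of
$\mu_V$ is then finite and continuous as a function on $\supp\mu_V$. By the
continuity principle \cite[Theorem 3.1.3]{Ran}, it is continuous everywhere.

Put $\phi(x)=\log(1+x^2)$, $Q=V-\phi$ and
\[
g(x,y)=-\log|x-y|+\tfrac12\phi(x)+\tfrac12\phi(y)
=-\log|\sin(\arctan x-\arctan y)|\ge0 .
\]
By (A1), after adding a constant to $V$ we have $Q\ge\eta\phi$ for some $\eta>0$.
With $u(y)=\int g(y,x)\,d\mu_V(x)$,
\begin{equation}\label{JQ}
\Er(\mu)=\mu(Q)+\iint g\,d\mu\,d\mu,\qquad \mathcal J=Q+2u-\mu_V(\phi).
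\end{equation}
The function $u$ is continuous on $[-\infty,\infty]$. In particular
$\Fr\to\infty$ at infinity, and $\int e^{-\Fr/\eta}dx<\infty$.

\subsection{Concentration of the empirical measure}

For $N\le n$, let $\PP_N$ be the law \eqref{gas} with $N$ particles and the same
$s$ and $\beta$. Let $Z_N$ be its normalizing constant and $L_N$ the empirical
measure. For $\rho>0$ put
\[
\Ur_\rho=\{\mu\in\Mr_1:\ d(\mu,\mu_V)<\rho,\ \mu(\phi)<\mu_V(\phi)+\rho\}.
\]
The next lemma is a variant of the upper bound of \cite{BG}; see \cite{DLR,GZ}
for varying temperatures. It implies \eqref{e:conc}, since $\mu_V$ has no atoms.

\begin{lem}\label{conc}
For every $\rho>0$ there is $c>0$ such that
$\PP_N(L_N\notin\Ur_\rho)\le e^{-csn}$ for $n$ large and $n-k_n\le N\le n$.
\end{lem}

\begin{proof}
Define $\Er_M$ by replacing $g$ with $g_M=\min(g,M)$ in \eqref{JQ}. We claim that
$\Er_M\ge\Er(\mu_V)+2c$ outside $\Ur_\rho$, for some $M$ and some $c>0$.
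Otherwise there are $\mu_M\notin\Ur_\rho$ with
$\Er_M(\mu_M)\le\Er(\mu_V)+1/M$. They are tight, so we may assume that they
converge as $M\to\infty$. Each $\Er_{M'}$ is lower semicontinuous, so the limit
minimizes $\Er$ and equals $\mu_V$. The functional
$\mu\mapsto\mu(Q-\eta\phi)+\iint g_{M'}\,d\mu\,d\mu$ is also lower
semicontinuous. Therefore
\[
\eta\limsup_M\big(\mu_M(\phi)-\mu_V(\phi)\big)\le\Er(\mu_V)-\Er_{M'}(\mu_V).
\]
Letting $M'\to\infty$, we find $\mu_M\in\Ur_\rho$ for large $M$, a contradiction.

Since $\beta'(N-1)\le s$, the unnormalized density of $\PP_N$ is at most
\[
\exp\Big\{-s\sum_iQ(\lambda_i)-\beta'\sum_{i\ne j}g_M(\lambda_i,\lambda_j)\Big\}
\le e^{-sn\theta_n\Er_M(L_N)+sM}\prod_i\frac1{1+\lambda_i^2},
\]
where $\theta_n=(1-1/(\eta s))(1-k_n/n)^2\to1$. Its integral over
$\{L_N\notin\Ur_\rho\}$ is thus at most $\exp\{-sn(\Er(\mu_V)+2c-o(1))\}$.

It remains to bound $Z_N$ from below. Let $\nu$ be the law of $(1-h)X+hU$, where
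$X$ has law $\mu_V$ and $U$ is independent and uniform on the convex hull of
$\supp\mu_V$. Then $\nu$ has a bounded density, and Jensen's inequality with
respect to $\nu^{\otimes N}$ gives $\log Z_N\ge-sn(\Er(\nu)+o(1))$. By convexity,
the logarithmic energy of $\nu$ exceeds that of $\mu_V$ by at most $-\log(1-h)$.
Also $V$ is finite and continuous on the convex hull. So $\Er(\nu)\to\Er(\mu_V)$
as $h\to0$, and the lemma follows.
\end{proof}

\subsection{Upper and lower bounds for $k$ eigenvalues}

We may assume $k\ge1$. Add to the given family the line $\R$ and a compact
nondegenerate interval $B_0\subset(b^-,b^+)$ on which $\Fr\le\tau$. Let $N=n-k$.
Denote the first $k$ eigenvalues by $y$ and the other $N$ by $\lambda$. Their
joint law is
\[
\frac{Z_N}{Z_n}\,e^{-s\Psi(y,\lambda)}\,dy\,d\PP_N(\lambda),
\]
where
\[
\Psi=\sum_jV(y_j)-\frac2n\sum_{j,i}\log|y_j-\lambda_i|
-\frac2n\sum_{j<j'}\log|y_j-y_{j'}| .
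\]
Put $\Theta=e^{-sk\ell}Z_N/Z_n$.

\paragraph{Upper bound.}
Express the logarithms through $g$ and drop the nonnegative terms
$g(y_j,y_{j'})$. This gives
\[
\Psi\ge\sum_j\Big(Q(y_j)+\frac{2N}n\int g_M(y_j,x)\,dL_N(x)-L_N(\phi)\Big).
\]
By Dini's theorem on $[-\infty,\infty]$, $\int g_M(\cdot,x)\,d\mu_V(x)\to u$
uniformly as $M\to\infty$. For fixed $M$, the functions $g_M(y,\cdot)$ are
uniformly bounded and uniformly Lipschitz for the arctan distance. Choose $M$
large and then $\rho$ small. By \eqref{JQ}, for $n$ large,
\[
\Psi\ge\sum_j(\mathcal J(y_j)-\tau)\qquad\text{whenever }L_N\in\Ur_\rho .
\]
For $n$ large, $L_n\in\Ur_{\rho/2}$ implies $L_N\in\Ur_\rho$, because
$d(L_N,L_n)\le2k/n$ and $L_N(\phi)\le\frac nNL_n(\phi)$. Since $e^{-\Fr/\eta}$ is
integrable, we also have $\int_Be^{-s\Fr}dx\le e^{-s(\inf_B\Fr-\tau)}$ for every
$B$ in the family. Lemma~\ref{conc} now yields
\begin{equation}\label{pre-up}
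\PP(y_j\in B_j,\ j\le k)\le
\Theta\exp\Big\{-s\sum_j\big(\inf_{B_j}\Fr-2\tau\big)\Big\}+e^{-csn}.
\end{equation}

\paragraph{Lower bound.}
Let $\nu_j$ be the uniform law on $B_j$, and put
$U_j(x)=-\int\log|x-y|\,d\nu_j(y)$. These functions range over a finite set, and
they are continuous and bounded above. The average of $\Psi$ under
$\bigotimes_j\nu_j$ is at most
\[
\sum_j\Big(\nu_j(V)+\frac{2N}nL_N(U_j)\Big)+O(k^2/n).
\]
The map $\mu\mapsto\mu(U_j)$ is upper semicontinuous. So, for $\rho$ small and
$n$ large, this average is at most $\sum_j(\nu_j(\mathcal J)+\tau)$ on
$\{L_N\in\Ur_\rho\}$. That event has $\PP_N$-probability at least $\frac12$.
Apply Jensen's inequality in $y$, and use $\frac12\prod_j|B_j|\ge e^{-\tau sk}$.
We obtain
\begin{equation}\label{pre-low}
\PP(y_j\in B_j,\ j\le k)\ge
\Theta\exp\Big\{-s\sum_j\big(\sup_{B_j}\Fr+2\tau\big)\Big\}.
\end{equation}

\paragraph{The ratio of partition functions.}
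Take all $B_j=\R$ in \eqref{pre-up} and all $B_j=B_0$ in \eqref{pre-low}. For $n$
large this gives $e^{-3\tau sk}\le\Theta\le e^{3\tau sk}$. Hence \eqref{e:up} and
\eqref{e:low} hold with $5\tau$ in place of $\tau$, which proves the
proposition.\qed

\section{Appendix 2: Proof of Theorem \ref{strong}}

The rate function is good by the argument for $\Or$ in Section~\ref{s:cor}, which
also shows that $|\supp\mu|$ is lower semicontinuous. In this appendix $k$ is
fixed.

\paragraph{Eigenvalues.}
By (A1), $\phi\le V+c_3$ for some constant $c_3$. For $n-k\le N\le n$, the
unnormalized density of $N$ particles is therefore at most
$\exp\{-(t-s)\sum_iV(\lambda_i)+c_3sn\}$. Jensen's inequality, on intervals where
$V$ is arbitrarily small, gives $Z_N\ge e^{-o(tn)}$. Since $e^{-V}$ is
integrable, for $n$ large
\[
\PP_N\Big(\sum_iV(\lambda_i)>n\Big)\le e^{-tn/2}.
\]
With $N=n-k$, the joint law of $(y,\lambda)$ is now
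$\frac{Z_N}{Z_n}e^{-t\sum_jV(y_j)+\Phi}\,dy\,d\PP_N(\lambda)$, where
\[
\Phi=\beta\sum_{j,i}\log|y_j-\lambda_i|+\beta\sum_{j<j'}\log|y_j-y_{j'}| .
\]
If $\sum_iV(\lambda_i)\le n$, then $\Phi\le s\sum_jV(y_j)+O(s)$, since $g\ge0$.
The average of $\Phi$ over a fixed product of compact nondegenerate intervals is
at least $-O(s)$, uniformly in $\lambda$. As $s=o(t)$, the bounds \eqref{pre-up}
and \eqref{pre-low} hold with $(t,V,0)$ in place of $(s,\Fr,\ell)$. Eliminating
$\Theta$ as before, we obtain \eqref{e:up} and \eqref{e:low} with $(t,V)$ in
place of $(s,\Fr)$.

\paragraph{Weights.}
The moments of the Dirichlet law give
\[
\kappa_k:=(n)_k\,\E[W_1\cdots W_k]=\frac{(n)_k}{n^k}\prod_{i=1}^{k-1}\frac s{s+i},
\qquad\text{so}\qquad\frac{\log\kappa_k}t\to-\xi(k-1).
\]

\paragraph{Upper bound.}
Take the cells of Section~\ref{s:red}, and call a cell heavy if its $\mun$-mass
exceeds $\eps/m$. There is at least one heavy cell. By Markov's inequality, the
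probability that $k$ given distinct cells $A_{a(1)},\dots,A_{a(k)}$ are exactly
the heavy ones is at most
\[
(m/\eps)^k\,\E\prod_j\mun(A_{a(j)})
=(m/\eps)^k\,\kappa_k\,\PP(\lambda_j\in A_{a(j)},\ j\le k).
\]
At speed $t$, this decays with rate at least
$\theta=\xi(k-1)+\sum_j\inf_{A_{a(j)}}V$. On this event, $\mun$ is within $3\eps$
of a measure carried by one minimizer of $V$ in the closure of each heavy cell.
The rate of that measure is at most $\theta$. There are finitely many sets of
cells, so
\[
\limsup_nt^{-1}\log\PP(\mun\in\mathcal C)\le-\mathcal I_{V,\xi}(\mathcal C^{4\eps})
\]
for closed $\mathcal C$. We conclude by \eqref{blow}.

\paragraph{Lower bound.}
Every $\mu$ is a weak limit of measures carried by finite subsets of $\supp\mu$,
and their rates are not larger. So it suffices to consider
$\mu=\sum_{j\le k}w_j\delta_{x_j}$ with finite rate. Choose compact nondegenerate
intervals $B_j\subset(b^-,b^+)$ within $\eps$ of $x_j$, on which
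$V\le V(x_j)+\eps$. Then \eqref{bias} gives
\[
\PP\big(d(\mun,\mu)\le5\eps\big)\ge
\kappa_k\,\PP(\lambda_j\in B_j,\ j\le k)\;
\PP\big(|\widetilde W_j-w_j|\le\eps/k,\ j\le k\big),
\]
where $(\widetilde W_1,\dots,\widetilde W_k,1-\sum_j\widetilde W_j)$ is Dirichlet
with parameters $(\beta'+1,\dots,\beta'+1,(n-k)\beta')$.

Realize this vector by normalizing
$(\gamma_1+\zeta_1,\dots,\gamma_k+\zeta_k,\gamma_0)$. All variables are
independent, the $\zeta_j$ are standard exponential, and the $\gamma_j$ are gamma
variables of scale $1$ and mean at most $s$. Let $K=(3k+2)(s+1)k/\eps$. Require
$\gamma_j\le2(s+1)$ for $0\le j\le k$, and $Kw_j\le\zeta_j\le Kw_j+1$ for
$1\le j\le k$. This forces $|\widetilde W_j-w_j|\le\eps/k$, and has probability
at least $2^{-2k-1}e^{-K}=e^{-o(t)}$. Hence
\[
\liminf_nt^{-1}\log\PP\big(d(\mun,\mu)\le5\eps\big)
\ge-\mathcal I_{V,\xi}(\mu)-k\eps .
\]
Letting $\eps\to0$ gives the lower bound for open sets.\qed

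\end{document}
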